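\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\bU}{\overline{U}}
\newcommand{\bUp}{\overline{U^+}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\val}{val}
\SetArgSty{textnormal}

\title{Beating $p+1$: Multi-Pass Streaming Algorithms for\\ Submodular Maximization with Matchoid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function under a $p$-matchoid constraint of rank $k$, when the elements arrive in an adversarially ordered stream. The best ratio known with a constant number of passes was $p+1+\e$, due to Huang, Thiery and Ward. We improve it for every $p\ge2$, and by a factor tending to two as $p$ grows. For fixed $p$ and $\e$, our algorithm makes $O(1)$ passes, stores $O(k)$ elements, runs in polynomial time, and has ratio $p/2+O(\sqrt p)$. For matchings and for the intersection of two matroids the ratio is $2.97+\e$. For linear objectives it is $(p+3)/2+\e$. The matroids are arbitrary. The constants hidden in the bounds on passes and memory are very large.
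\end{abstract}

\section{Introduction}

A function $f:2^X\to\mathbb{R}_{\ge0}$ is \emph{submodular} if the marginal value $f(S+e)-f(S)$ can only decrease as $S$ grows, and \emph{monotone} if this value is never negative. Such functions measure coverage and diversity, and maximizing them under combinatorial constraints is a basic step in tasks such as summarizing a data set.

The constraints studied here are \emph{$p$-matchoids}. We are given matroids $\mathcal M_\ell$ on subsets $X_\ell\subseteq X$, with no element in more than $p$ of the subsets. A set $S$ is \emph{feasible} if every $S\cap X_\ell$ is independent in $\mathcal M_\ell$. Intersections of $p$ matroids and matchings in hypergraphs of rank $p$ are special cases. We write $n=|X|$, and $k$ for the largest size of a feasible set.

In the \emph{multi-pass streaming} model the algorithm reads $X$ several times, each time in an order chosen by an adversary. It can query $f$ and each of the matroids on the elements it holds, and its memory is the number of these elements. Huang, Thiery and Ward~\cite{HTW} obtained the ratio $p+1+\e$ with $O(p/\e)$ passes and $O(k)$ memory. This matches the offline greedy algorithm~\cite{FNW}. Offline, one can do better by inserting several elements at once. In a stream such exchanges are hard to find, because their members arrive at different times and each is useless by itself. We ask whether $p+1$ is therefore a barrier for a constant number of passes.

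\subsection{Our Results}

We show that it is not. For every fixed $p\ge2$ and $\e>0$, we give an algorithm that makes $O(1)$ passes, stores $O(k)$ elements, and has ratio $\gamma_p+\e$, where
\[
\gamma_p=\min\Big\{\frac{p+5}{2}+\sqrt{3p},\ \ \frac{3p+9}{4},\ \ 0.97p+1.03\Big\}<p+1
\]
(Theorems~\ref{thm:main} and~\ref{thm:small}). It runs in polynomial time and succeeds with probability at least $1-1/n$. With exponential time it can be made deterministic. For linear objectives the ratio is $(p+3)/2+\e$.

The main tool is a \emph{pool} of $O(k)$ elements, built in one pass, that can substitute for optimal elements in an exchange. It continues to do so after any sufficiently small change to the current solution. A second tool is an exchange lemma (Lemma~\ref{lem:anchor}) that carries Berman's analysis of squared weights~\cite{Berman} over to arbitrary matroids.

The improvement is in the ratio only. Our constants depend on $p$ and $1/\e$ through several nested exponentials, so the algorithm of~\cite{HTW} makes far fewer passes. We have not been able to replace the term $\sqrt{3p}$ by a constant for submodular objectives, and we do not treat non-monotone ones.

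\subsection{Related Work}

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
Constraint & One pass & $O(1)$ passes & Our results\\
\midrule
matching & $4.525$ \cite{HMY} & $3+\e$ \cite{CK,HTW} & $2.97+\e$\\
$2$-matchoid & $8$ \cite{CGQ} & $3+\e$ \cite{HTW} & $2.97+\e$\\
$p$-matchoid & $4p$ \cite{CGQ} & $p+1+\e$ \cite{HTW} & $\gamma_p+\e=p/2+O(\sqrt p)$\\
\bottomrule
\end{tabular}
\caption{Ratios for monotone submodular objectives in adversarial order.}
\end{table}

Offline, Berman~\cite{Berman} obtained the ratio $(p+1)/2+\e$ for weighted $p$-set packing, and Ward~\cite{Ward} obtained $(p+3)/2+\e$ for submodular objectives on $p$-exchange systems. These systems do not include general matroid intersections. For those, the ratio $p+\e$ of Lee, Sviridenko and Vondr\'ak~\cite{LSV} was improved to $0.819p+O(\sqrt p)$ by Feldman and Ward~\cite{FW}, and then to $p/2+o(p)$ by Singer and Thiery~\cite{ST}. Both improvements cover $p$-matchoids, and our streaming ratio has the same leading term as the second. Appendix~\ref{app:offline} shows that our exchange lemma also gives $(p+3)/2+\e$ offline. The offline problem is further studied in the very recent preprint~\cite{Settling}, and we do not claim that our ratios are the best possible offline.

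In the multi-pass setting, the ratio $p+1+\e$ was first obtained for special cases by Chakrabarti and Kale~\cite{CK}. Progress since~\cite{HTW} has concerned a single matroid or random order. For one matroid, Feldman et al.~\cite{FLNSZ} reached $e/(e-1)+\e$, and Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} showed that $\Theta(1/\e)$ passes are necessary and sufficient for this. For random order see~\cite{FLNSZ,BFLS}. To our knowledge, no ratio below $p+1$ was known for any $p\ge2$ with a constant number of adversarial passes and near-linear memory.

We borrow several ideas. The squared-weight potential is Berman's. Weight classes separated by gaps were used by Gupta and Peng~\cite{GP}, and we choose the gaps using marginals within the optimum, following~\cite{FW}. Retrying with a spanned element contracted is the idea behind the representative sets of Huang and Ward~\cite{HW}. Sampling the obstacles at random follows the fault-tolerant spanners of Dinitz and Krauthgamer~\cite{DK}. Classifying elements by the probability that a greedy algorithm accepts them comes from Barbosa et al.~\cite{BENW}.

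\section{The main multi-pass streaming algorithm}\label{sec:alg}

Throughout, $p\ge2$, and a \emph{constant} depends only on $p$ and $\e$. The notation $O_p(\cdot)$ hides factors that depend on $p$ alone. Subtracting $f(\emptyset)$, we assume $f(\emptyset)=0$. The algorithm is invariant under scaling $f$, so we assume $f(\opt)=1$. We discard loops, and add rank-one matroids until each element lies in exactly $p$ matroids, which we number $1,\dots,p$ for that element.

We work with \emph{copies} of elements. Copies of one element are parallel in each of its matroids, and $f$ evaluates a set of copies as the underlying set. In a matroid with rank function $r$, let $\nul(Y\mid V)=|Y|-r(Y\cup V)+r(V)$. This is nondecreasing in $V$ and superadditive in $Y$. If it is zero, $Y$ is \emph{independent over} $V$.

\paragraph{Pieces and solutions.}
Fix an integer $m\ge4$, which will be $O_p(1/\e)$. Put $\Lambda=pm^2$ and $L=m\Lambda^{m-1}$. A preliminary pass finds $n$, a value $v_0\in[1/(4p),1]$ by the algorithm of~\cite{CGQ}, and the size $k'\in[k/p,k]$ of a maximal feasible set. Let $\xi=v_0/(pk'm^2\Lambda^m)$. We run what follows in parallel for each \emph{shift} $\sigma\in\{0,\dots,m-1\}$. The \emph{classes} are the integers $J\ge0$ for which $s_J=\xi\Lambda^{mJ+\sigma}$ is at most $4pv_0$. Note that $Ls_J=s_{J+1}/(pm)$.

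A \emph{piece} $x$ is a copy with a class $J$ and an integer weight $w(x)\in[0,L]$. Its \emph{size} is $s(x)=s_J$ and its \emph{value} is $\val(x)=s(x)w(x)$. Every object of class $J$ below has size $s_J$, and $\mu(\cdot)$ denotes total size. Since $\xi=\Omega(1/k)$, a set of constant size has $O(k)$ members.

Let $\mathbf M$ be the direct sum of one copy of each $\mathcal M_\ell$ for every class, and call the summands \emph{components}. A piece $x$ has $p$ \emph{vertices} $x^1,\dots,x^p$ in $\mathbf M$, one for each of its matroids, in the components of its class. Spans refer to $\mathbf M$, and inside $\nul$ a set of pieces stands for its vertices. For a set $U$ of pieces, $U_i$ is the set of vertices of its pieces of weight at least $i$.

A \emph{solution} is a set $A$ of pieces of positive weight such that $A_1$ is independent and $\val(Y)\le f(Y)$ for all $Y\subseteq A$. Pieces of different classes never conflict in $\mathbf M$. The gaps between the classes make this harmless.

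\begin{lemma}\label{lem:merge}
From a solution $A$ we can compute a feasible set $F$ with $f(F)\ge(1-2/m)\val(A)$. In particular, $\mu(A)\le\val(A)\le2$.
\end{lemma}
\begin{proof}
Start with $F=\emptyset$ and process the classes in decreasing order. In each matroid, extend $F$ by as many pieces of the class as possible. Add to $F$ the pieces chosen in all of their matroids. This rejects at most $p|F|$ pieces. A piece $a$ is therefore charged at most $\sum_{J:s_J<s(a)}pLs_J\le2s(a)/m$ in rejected value. Finally, $f(F)\ge\val(F)$.
\end{proof}

A \emph{swap} inserts at most $p$ pieces on fresh copies and removes at most $p^2+1$ pieces, all of one class. It must produce a solution and increase $\Phi(A)=\sum_{a\in A}s(a)w(a)^2$.

\begin{lemma}\label{lem:insert}
Let $A$ be a solution, and let $Z$ be a set of new pieces of one class whose vertices are independent. To make the vertices of $A\cup Z$ independent, it suffices to remove from $A$ at most $p|Z|$ pieces of that class, of total squared weight at most $\sum_{i=1}^L(2i-1)\nul(Z\mid A_i)$.
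\end{lemma}
\begin{proof}
Extend the vertices of $Z$ greedily by those of $A$, in order of decreasing weight. Exactly $\nul(Z\mid A_i)$ vertices of $A_i$ are left out. Remove their pieces, and use $w^2=\sum_{i\le w}(2i-1)$.
\end{proof}

\paragraph{Atoms.}
We measure conflicts in $f$ and in the matroids by one function. A piece $x$ has $w(x)$ \emph{value atoms}. A \emph{level atom} is a pair $(v,i)$, where $v$ is a vertex and $1\le i\le L+1$. For a multiset $S$ of atoms, let $z_S(Y)$ be the total size of its value atoms on the copies in $Y$, and let $S_{J,i}$ be its multiset of vertices of class $J$ at level $i$. Define
\[
N(S)=\max_Y\big(z_S(Y)-f(Y)\big)+\sum_{J,i}s_J\nul(S_{J,i}\mid\emptyset),\qquad N(S\mid V)=N(S+V)-N(V).
\]
We call $N(S\mid V)$ the \emph{nullity} of $S$ over $V$, and say that $S$ is \emph{free over} $V$ if it is zero. The two kinds of atoms contribute separately. If $S$ lies in class $J$, its level atoms contribute a multiple of $s_J$. We can evaluate $N$ in polynomial time by submodular minimization~\cite{GLS}. The following properties are proved in Appendix~\ref{app:proofs}.

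\begin{lemma}\label{lem:N}
\begin{enumerate}
\item $0\le N(S\mid V)\le\mu(S)$, and $N(S\mid V)$ is nondecreasing in $V$.
\item The \emph{serial nullities} $N(S_j\mid V+S_1+\dots+S_{j-1})$ sum to $N(\sum_jS_j\mid V)$. Replacing $V$ by $V+D$ decreases none of them, and increases their sum by at most $\mu(D)$.
\item Let $S$ consist of value atoms of class $J$, with $N(S\mid V)\le ts_J$ for an integer $t$. Deleting $t$ atoms of $S$ from each copy (or all, if it has fewer) makes $S$ free over $V$.
\item If the value atoms of a set $T$ of pieces have nullity $\nu$ over $V$, we can make them free over $V$ by lowering weights, losing at most $\nu+\mu(T)$ in value.
\end{enumerate}
\end{lemma}

For a set $U$ of pieces, $\bU$ consists of its value atoms and all $(v,i)$ with $v\in U_i$.

A \emph{type} specifies a weight, an index $h\in\{1,\dots,p\}$, and a \emph{price} $c_j\in\{0,\dots,L\}$ for each $j\ne h$. An \emph{item} is a piece $x$ together with a type of the same weight. Its \emph{top} is $x^h$. Its set of atoms $\hat x$ consists of its value atoms and all $(x^j,i)$ with $j\ne h$ and $i>c_j$. Its \emph{profit} is
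\[
\pi(x)=w(x)^2-\sum_{j\ne h}c_j^2 .
\]
Intuitively, if $\hat x$ is free over $\overline A$, then making room for $x^j$ evicts a piece of weight at most $c_j$. Room for the top will be made by evicting a \emph{center} that several items share. An item, or a piece in $\bU$, has at most $K=(p+1)(L+1)$ atoms. The number of types is a constant.

\paragraph{The algorithm.}
Algorithm~\ref{alg:main} runs for a constant number $P$ of phases. In it, $d(v)$ is the largest $i$ with $v\in\spn(U_i)$, or $0$ if there is none.

\begin{algorithm}[h]
\caption{The multi-pass algorithm for one shift}\label{alg:main}
$A\gets\emptyset$\;
\For{each of $P$ phases}{
 $U\gets A$\;
 \ForEach{element $e$ in one pass}{
  \While{some piece $x$ on a fresh copy of $e$ has $w(x)^2>\sum_jd(x^j)^2$ and its value atoms are free over $\bU$}{
   insert $x$ into $A$ by a swap, and add $x$ to $U$\;
  }
 }
 build a constant number of pools, one per pass\;
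 \While{some swap inserts only copies of elements in the pools}{apply it to $A$\;}
 apply Lemma~\ref{lem:merge} to $A$, and discard the pools\;
}
\Return the best feasible set found\;
\end{algorithm}

The swaps in the first pass of a phase exist by Lemma~\ref{lem:insert}, since $A\subseteq U$. As $U$ only grows, at the end of that pass every piece $x$ on a fresh copy satisfies
\begin{equation}\label{eq:single}
w(x)^2\le\sum_jd(x^j)^2\qquad\text{if its value atoms are free over }\bU .
\end{equation}

Each swap in class $J$ increases $\Phi$ by at least $s_J$, and $\Phi\le2L$ by Lemma~\ref{lem:merge}. So all pieces ever inserted have total size at most $2pL$. Hence $\mu(U)\le2pL$ always holds, and some phase inserts pieces of total size $\Delta\le2pL/P$.

\paragraph{Pools.}
A pool has constant parameters $q,\lambda,\theta$, and treats each type separately. Let $G$ be the set of atoms of the earlier pools of the phase. For $Q\subseteq G$, the procedure $\textsc{Greedy}_Q$ reads a sequence of items and maintains $\lambda$ bins, which all classes share. It accepts $x$ if
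\begin{enumerate}
\item the top of $x$ lies in $\spn(U_1)$, but not in the span of the tops accepted so far, and
\item some bin $B$ has $N(\hat x\mid\bU+Q+\hat B)\le s(x)/2$.
\end{enumerate}
It then puts $x$ in the first such bin. By the first condition, the accepted items have total size at most $p\mu(U)\le2p^2L$.

When an element arrives, we form an item $x$ on a fresh copy, for each class in turn. Let $Q$ contain each atom of $G$ independently with probability $q$. We estimate the probability that $\textsc{Greedy}_Q$, run on the stored items of this type followed by $x$, accepts $x$. We store $x$ if the estimate is at least $3\theta/2$.

With $O(\log n)$ fresh samples for each estimate, all estimates are within $\theta/2$ with probability at least $1-1/n$. We assume this from now on; exact enumeration would guarantee it. Then stored items are accepted with probability at least $\theta$, and the others would be accepted with probability at most $2\theta$. So the stored items of one type have size at most $2p^2L/\theta$, and every pool has constant size. We abort if this bound is exceeded.

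Thus the algorithm makes a constant number of passes, stores $O(k)$ elements, and runs in polynomial time. The point of this construction is that a pool does not commit to any one sample $Q$. We may therefore draw $Q$ in the analysis \emph{after} seeing the solution computed from the pool.

\section{Analysis of the pools}\label{sec:pools}

Fix a phase with $\Delta\le2pL/P$. Let $U$ be as at the end of its first pass, let $A$ be its final solution, and let $U^+$ be $U$ together with the pieces inserted afterwards. Then
\[
A\subseteq U^+,\qquad\mu(U^+\setminus U)\le\Delta,\qquad\mu(U^+\setminus A)\le(p^2+1)\Delta .
\]

A set $Y$ of vertices is \emph{linked} to $R\subseteq A_1$ if $Y$ is independent over $A_1\setminus R$, and every component contains equally many vertices of $Y$ and of $R$. The next lemma follows from the Greene--Magnanti theorem; see Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:link}
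Let $Y$ be an independent set of vertices disjoint from $A_1$.
\begin{enumerate}
\item If $Y$ is linked to $R$, then for every partition of one of these sets there is a partition of the other such that corresponding parts are linked.
\item If $Y$ is linked to $R$, and $Y'\subseteq Y$ is linked to $R'\subseteq R$, then there is a bijection $v\mapsto y_v$ from $R\setminus R'$ to $Y\setminus Y'$ such that every $Y'+y_v$ is linked to $R'+v$.
\item There is a partition $Y^0,\dots,Y^L$ of $Y$ such that, for all $i\ge1$, the set $Y^i$ is linked to some $R^i\subseteq A_i\setminus A_{i+1}$, and $Y^0\cup\dots\cup Y^{i-1}$ is independent over $A_i$.
\end{enumerate}
\end{lemma}

A \emph{team} is a set of items of one type, on copies not used by the algorithm, whose tops lie in $\spn(U_1)$. It is linked to $R$ if its tops are. A \emph{substitute} for $v\in A_1$ is an item of a pool, possibly with lowered weight, whose top lies in the component of $v$ and outside $\spn(A_1-v)$.

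\begin{lemma}\label{lem:pool}
Let $g\ge\beta>0$ be constants with $\mu(G)\le g$. There are constants $q,\lambda,\theta,\delta>0$ for which the pool has the following property. Let $T$ be a team linked to $R$, where $\mu(R)\ge\beta$. For $v\in R$, let $W_v\subseteq G$ have at most $3pK$ atoms, and suppose that $W=\bigcup_vW_v$ satisfies $N(\hat T\mid\bU+W)\le\delta$. Then for every multiset $D$ of atoms with $\mu(D)\le\delta$, the pool contains a substitute $x$ for some $v\in R$, of the type of $T$, with
\[
N(\hat x\mid\bU+W_v+D)<s(x).
\]
\end{lemma}
\begin{proof}
Put $q=\beta/(16g)$ and $\zeta=q^{3pK}\beta/2$. Choose $\lambda$, $\theta$ and $\delta\le\beta/16$, in this order, so that each of $8Kp^2L/\lambda$, $4p\theta$ and $2\lambda\delta$ is at most $\zeta/4$. Suppose that the conclusion fails, and draw $Q$.

Order $T$ arbitrarily. The serial nullities of its items over $\bU+W+(Q\setminus W)$ sum to at most $\delta+\mu(Q\setminus W)$. Let $T'$ consist of the items $o$ whose serial nullity is at most $s(o)/4$. By Lemma~\ref{lem:link}(1), $T'$ is linked to some $R'\subseteq R$, which we choose as a function of $Q\setminus W$. Then
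\[
\EE\,\mu(R')\ge\beta-4\delta-4qg\ge\beta/2 .
\]
Let $R_Q=\{v\in R':W_v\subseteq Q\}$. Since $Q\cap W$ is independent of $R'$, we have $\EE\,\mu(R_Q)\ge\zeta$. Choose $T_Q\subseteq T'$ linked to $R_Q$.

Let $H_Q$ be the set accepted by $\textsc{Greedy}_Q$ from the stored items of this type, and let $B$ be its smallest bin. We identify three exceptional sets.
\begin{itemize}
\item An item $o\in T'$ is \emph{blocked} if $N(\hat o\mid\bU+Q+\hat B)>s(o)/2$. Adding $\hat B$ raises its serial nullity by more than $s(o)/4$. So the blocked items have size at most $4\mu(\hat B)\le8Kp^2L/\lambda$.
\item An item $o\in T$ is \emph{missed} if its counterpart in the stream was not stored, although $\textsc{Greedy}_Q$ would have accepted it. The missed items have expected size at most $2\theta\mu(T)\le4p\theta$.
\item An item $x\in H_Q$ is \emph{damaged} if $N(\hat x\mid\bU+Q+D)\ge s(x)$. Adding $D$ raises its serial nullity within its bin by at least $s(x)/2$. So the damaged items have size at most $2\lambda\delta$.
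\end{itemize}

If $o\in T_Q$ is not blocked, its counterpart met the second condition of $\textsc{Greedy}_Q$ on arrival. If $o$ is also not missed, its top is therefore spanned by the tops of $H_Q$.

By our supposition, no undamaged item of $H_Q$ is a substitute for any $v\in R_Q$. So in every component that meets $R_Q$, the undamaged tops lie in $\bigcap_{v\in R_Q}\spn(A_1-v)=\spn(A_1\setminus R_Q)$. The tops of $T_Q$ lie in these components and are independent over $A_1\setminus R_Q$. Comparing ranks in each component, $\mu(R_Q)=\mu(T_Q)$ is at most the total size of the three exceptional sets. Taking expectations gives $\zeta\le3\zeta/4$, a contradiction.
\end{proof}

A substitute may conflict with the items that were meant to accompany it. We then add the offending atom to $W_v$ and turn to the next pool. This can happen only a constant number of times.

For $S\subseteq A$, a team is \emph{linked to $S$ at position $j$} if it is linked to $\{a^j:a\in S\}$. By Lemma~\ref{lem:link}(1), such a team can be \emph{restricted} to any subset of $S$. We write $T^{\mathrm{lev}}$ for the level atoms of $T$.

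\begin{lemma}\label{lem:replace}
Let $\beta>0$ be a constant, and suppose a constant number of pools have been built. There are parameters for a constant number of further pools, and a constant $\beta'>0$, such that the following holds if $\Delta$ is below a suitable positive constant.

Let $\mu(S)\ge\beta$, and let $T_1,\dots,T_t$ be teams linked to $S$ at distinct positions, with $T_1$ at position $j$. For $a\in S$, let $C_a$ be a set of at most $pK$ atoms of the earlier pools, in the class of $a$. Suppose that
\[
\hat T_1+\textstyle\sum_{a\in S}C_a+\sum_{i\ge2}T_i^{\mathrm{lev}}\quad\text{is free over }\bUp .
\]
Then there are $S'\subseteq S$ with $\mu(S')\ge\beta'$, restrictions $T_i'$ of the teams to $S'$, and substitutes $x_a$ for $a^j$ of the type of $T_1$, such that
\[
\textstyle\sum_{a\in S'}(\hat x_a+C_a)+\sum_{i\ge2}(T_i')^{\mathrm{lev}}\quad\text{is free over }\bUp
\]
after one value atom is deleted from each copy occurring in it.
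\end{lemma}
\begin{proof}
Build $2pK+1$ pools by Lemma~\ref{lem:pool}, each with $\beta_*=\beta/(8pK+4)$ in place of $\beta$. Let $\delta\le\beta/4$ be at most all of their constants $\delta$.

We select the centers of $S'$ one at a time. With each center $a$ we select a substitute $x_a$ and one item from each of $T_2,\dots,T_t$, keeping the selected items of each team linked to $S'$. Let $Y_a$ consist of $C_a$ and the level atoms of these $t-1$ items. Put
\[
D=(\bUp-\bU)+\textstyle\sum_{a\in S'}(Y_a+\hat x_a),\qquad V=\bU+D .
\]
We choose $\beta'\le\beta/4$ and the bound on $\Delta$ so that $\mu(D)\le\delta$ whenever $\mu(S')<\beta'$. It suffices to show that we can then select a further center with
\begin{equation}\label{eq:select}
N(Y_a\mid V)<s(a)\qquad\text{and}\qquad N(\hat x_a\mid V+Y_a)<s(a).
\end{equation}
Indeed, the level atoms contribute nothing to~\eqref{eq:select}, and Lemma~\ref{lem:N}(3) deals with the value atoms.

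By Lemma~\ref{lem:link}(2), assign the unselected items of $T_2,\dots,T_t$ to the unselected centers so that any one center can be selected next. This defines $Y_a$ for all $a\in S\setminus S'$. By Lemma~\ref{lem:N}(2),
\begin{equation}\label{eq:joint}
N\big(\hat T_1+\textstyle\sum_{a\in S\setminus S'}Y_a\bigm|V\big)\le\delta .
\end{equation}
So the unselected centers with $N(Y_a\mid V)<s(a)$ have size at least $\beta-\beta'-\delta\ge\beta/2$. Call them \emph{candidates}, and set $W_a=C_a$.

We go through the new pools in order. We maintain that each atom of $W_a\setminus C_a$ is a level atom spanned, at its level, by $V+Y_a$. Then~\eqref{eq:joint} gives $N(\hat T_1\mid\bU+\bigcup_aW_a)\le\delta$. Consider the candidates $a$ for which the current pool has no substitute $x$ for $a^j$, of the right type, with $N(\hat x\mid V+W_a)<s(a)$. They have size less than $\beta_*$, for otherwise Lemma~\ref{lem:pool} would apply to the restriction of $T_1$ to them. Discard these candidates.

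Each remaining candidate has such an $x$. If the level atoms of $x$ are free over $V+Y_a$, then~\eqref{eq:select} holds with $x_a=x$, since $Y_a$ and $W_a$ have the same value atoms. Otherwise one of these level atoms is spanned by $V+Y_a$, because no two of them share both a component and a level. Add that atom to $W_a$.

The atoms added to $W_a$ are free over $V$ and spanned by $V+Y_a$. So there are at most $|Y_a|\le2pK$ of them, and $|W_a|\le3pK$. We discard size less than $\beta/4$ in total, so some candidate survives all $2pK+1$ pools. It cannot gain an atom from each of them, so~\eqref{eq:select} holds at some point.
\end{proof}

The new substitutes may overlap the other teams in value. The next lemma absorbs this overlap. Put $\Gamma=(pL+p+1)(L+1)^p$.

\begin{lemma}\label{lem:trim}
Let at most $p$ teams be linked to $S$, and let their value atoms have nullity at most $\nu\mu(S)$ over $V$. We can restrict the teams to some $S'$ with $\mu(S')\ge\mu(S)/\Gamma$, and lower the weight of each team, so that their value atoms are free over $V$. The decreases in the weights of the teams sum to at most $\nu+p+1$.
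\end{lemma}
\begin{proof}
We may assume $\nu\le pL$. Lower the individual items by Lemma~\ref{lem:N}(4), losing at most $(\nu+p)\mu(S)$ in value. Split each team according to the decrease in weight. By Lemma~\ref{lem:link}(1), this assigns a vector of decreases to each center. The sum of its entries has $\mu$-average at most $\nu+p$. By Markov's inequality, the sum is at most $\nu+p+1$ on at least a $1/(\nu+p+1)$ fraction of $S$. Among these centers, let $S'$ be the set of largest size with a common vector, and restrict the corresponding parts of the teams to $S'$.
\end{proof}

We can now fix the parameters. Section~\ref{sec:analysis} specifies a constant $\beta_1$. The pools of a phase are built in $p+1$ \emph{rounds}. Round $r$ consists of the pools of Lemma~\ref{lem:replace} for $\beta=\beta_r$, and we put $\beta_{r+1}=\beta'/\Gamma$. None of this depends on $P$. We choose $P$ last, so that $\Delta$ is as small a constant as we need.

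\section{Analysis of the multi-pass algorithm}\label{sec:analysis}

We first bound the profit of the substitutes at one center. Their tops carry no level atoms, so a top may conflict with the other vertices in its component. The following exchange lemma shows that one vertex can be blamed for this at all levels simultaneously.

\begin{lemma}\label{lem:anchor}
In a matroid, let $V_1\supseteq\dots\supseteq V_t$, let $u\notin\spn(V_1)$, and let $Y\ne\emptyset$ be disjoint from $V_1+u$. There is $y^*\in Y$ such that, for every $i$ and every partition $Y=Y'\cup Y''$ with $y^*\in Y''$,
\[
\nul(Y'+u\mid V_i)+\nul(Y''\mid V_i)\le\nul(Y\mid V_i).
\]
\end{lemma}
\begin{proof}
Choose $I_1\subseteq\dots\subseteq I_t\subseteq Y$ in turn, with $I_i$ maximal subject to $u\notin\spn(V_i\cup I_i)$. Take $y^*$ outside the last $I_i$ that differs from $Y$, or arbitrarily if there is none.

Fix $i$ and contract $V_i$. By superadditivity, the inequality can fail only if $u\in\spn(Y')$ and $r(Y')+r(Y'')=r(Y)$. In that case $r(Y'+u)+r(Y'')=r(Y+u)$, so no circuit inside $Y+u$ meets both $Y'+u$ and $Y''$. Also $I_i\ne Y$, and hence $y^*\notin I_i$. By maximality, $u$ is spanned by $I_i+y^*$ but not by $I_i$. So some circuit inside $Y+u$ contains both $u$ and $y^*$, a contradiction.
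\end{proof}

\begin{lemma}\label{lem:claw}
Let $Z$ be a set of substitutes of positive weight for distinct vertices of $a\in A$, with $\hat Z$ free over $\bUp$. Then $\sum_{x\in Z}\pi(x)\le3w(a)^2$.
\end{lemma}
\begin{proof}
Let $A'=A-a$. The top $u$ of $x\in Z$ is the only top in its component, and $u\notin\spn(A'_1)$. If the component contains other vertices of $Z$, apply Lemma~\ref{lem:anchor} to them, with the chain $A'_1\supseteq\dots\supseteq A'_{L+1}=\emptyset$. Draw an arc from $x$ to the owner of $y^*$. All out-degrees are at most one, so the resulting graph has a proper colouring with three classes $Z_1,Z_2,Z_3$.

Let $Y$ be the set of vertices of $Z$ that are not tops. Lemma~\ref{lem:anchor} and superadditivity give, for every $i$,
\[
\textstyle\sum_{h=1}^3\nul(Z_h\mid A'_i)\le\nul(Y\mid A'_i)\le\#\{y\in Y\text{ of price at least }i\}.
\]
The second inequality holds because the vertices of price below $i$ are independent over $U^+_i$. For $i=L+1$, this shows that each $Z_h$ has independent vertices. By Lemma~\ref{lem:insert}, each $Z_h$ can be inserted into $A'$. The three removals together have squared weight at most the sum of the squared prices.

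The value atoms of $Z$ are free over $\overline A$, so all three results are solutions. If $\sum_x\pi(x)>3w(a)^2$, one of them has larger $\Phi$ than $A$. This is impossible at the end of a phase.
\end{proof}

\paragraph{Pricing the optimum.}
Order $\opt$, and let $u(o)$ be the marginal value of $o$ with respect to its predecessors. Elements with $u(o)<ms_0$ contribute at most $1/m$ in total. The intervals $(Ls_J,ms_{J+1})=(ms_{J+1}/\Lambda,ms_{J+1})$ are disjoint for different shifts. So we can fix a shift for which the elements with $u(o)$ in these intervals contribute at most $1/m$.

Every other $o$ has $ms_J\le u(o)\le Ls_J$ for some class $J$. Represent it by a piece of this class and of weight $\lfloor u(o)/s_J\rfloor$, on a fresh copy. These pieces form a set $O$ with $\mu(O)\le1/m$ and $\val(O)\ge1-3/m$. By submodularity their value atoms have nullity zero, and hence nullity at most $\val(U^+)$ over $\bUp$. Lower them by Lemma~\ref{lem:N}(4) so that they are free over $\bUp$.

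Apply Lemma~\ref{lem:link}(3) to the vertices of $O$, and give the price $c(v)=i$ to each $v\in Y^i$. Let $b(o)=\sum_jc(o^j)$. Since $Y^i$ is linked to vertices of weight $i$,
\begin{equation}\label{eq:budget}
\textstyle\sum_os(o)b(o)\le p\val(A).
\end{equation}
The level atoms $(v,i)$ with $i>c(v)$ are free over $\overline A$. By Lemma~\ref{lem:N}(2), we can make them free over $\bUp$ by discarding pieces of total size at most $K(p^2+1)\Delta$. For small enough $\Delta$, what remains satisfies
\begin{equation}\label{eq:value}
\val(O)\ge1-\val(A)-5/m .
\end{equation}

Make each $o\in O$ an item by taking a vertex of largest price as its top. Call this price $\alpha(o)$. We have $d(v)\le c(v)$ for all vertices of $o$, so~\eqref{eq:single} gives
\begin{equation}\label{eq:true}
\pi(o)\le d(\text{top of }o)^2\le\alpha(o)^2 .
\end{equation}
Moreover, consider any item of weight $w$ whose prices are at most $\alpha$ and sum to $b-\alpha$. Its profit satisfies
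\begin{equation}\label{eq:profit}
\pi\ge w^2-\alpha(b-\alpha)\ge\alpha(2w-b).
\end{equation}

\paragraph{Profiles.}
Fix $\kappa\in[1/2,1]$ and a sufficiently large $\omega\ge p$ depending only on $p$. These are used only in the analysis. Call $o$ \emph{active} if $w(o)>\kappa b(o)+\omega$. In that case $w^2>b^2/4\ge\alpha(b-\alpha)$, so $\pi(o)>0$. By~\eqref{eq:true}, the top of $o$ lies in $\spn(U_1)$, and $\alpha(o)\ge1$.

For each $i\ge1$, partition $Y^i$ into the tops of the active items of each type, and a remainder. Lemma~\ref{lem:link}(1) gives a corresponding partition of $R^i$. Label each vertex of $R^i$ with the type of its part, leaving the remainder unlabelled. The \emph{profile} of $a\in A$ consists of its weight $\alpha$ and the labels of $a^1,\dots,a^p$. A labelled position $j$ has a weight $w_j$ and a total price $b_j$, which includes $\alpha$.

The number $\Pi$ of profiles is a constant. Put $\beta_1=1/(m\Pi pL)$. A profile is \emph{frequent} if it has a label and its set $S$ of centers has $\mu(S)\ge\beta_1$. Applying Lemma~\ref{lem:link}(1) once more, we get a team of active items linked to $S$ at each labelled position. These teams are disjoint, so their atoms together are free over $\bUp$.

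\begin{lemma}\label{lem:reduce}
If $\sum_j(w_j-\kappa b_j)\le\eta\alpha+O_p(1)$ for every frequent profile, where $0\le\eta=O_p(1)$, then the algorithm has ratio $1+\kappa p+\eta+O_p(1/m)$.
\end{lemma}
\begin{proof}
Consider $\sum_os(o)(w(o)-\kappa b(o))$. Inactive items contribute at most $\omega/m$. Active items contribute $\sum_as(a)\sum_j(w_j-\kappa b_j)$, where $j$ runs over the labelled positions of $a$. Profiles that are not frequent account for at most $\Pi\beta_1pL=1/m$ of this. The centers that have a label have size at most $\mu(O)\le1/m$, so frequent profiles account for at most $\eta\val(A)+O_p(1/m)$. With~\eqref{eq:budget} and~\eqref{eq:value}, we get $1-O_p(1/m)\le(1+\kappa p+\eta)\val(A)$. Now apply Lemma~\ref{lem:merge}.
\end{proof}

\paragraph{Filling positions.}
Fix a frequent profile. We \emph{fill} its labelled positions one at a time, and call the others \emph{open}. Before round $r$ we have a set $S$ of centers with $\mu(S)\ge\beta_r$. Each center has a substitute at every filled position, and a team is linked to $S$ at every open position. All their atoms together are free over $\bUp$. Write $w_j$ for the current weight of the team at position $j$, put $\bar w_j=w_j-p$, and let
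\[
E=\sum_{j\text{ open}}\max\{0,\bar w_j-\kappa b_j\}.
\]

While $E>0$, choose a position $j$ with a positive term. Apply Lemma~\ref{lem:replace} to its team, letting $C_a$ be the atoms of the earlier substitutes of $a$. By Lemma~\ref{lem:N}(2), the new substitutes give the value atoms of the other teams a nullity of at most $w_j\mu(S')$. So Lemma~\ref{lem:trim}, with $\nu=w_j$, restores the invariant. In this round $E$ decreases by at most
\begin{equation}\label{eq:drop}
(\bar w_j-\kappa b_j)+(w_j+p+1)=2\bar w_j-\kappa b_j+O_p(1).
\end{equation}
From now on $\bar w_j$ denotes its value in this round. There are at most $p$ rounds, and each lowers the weight of a substitute by at most one. So the substitutes at position $j$ end with weight at least $\bar w_j>\kappa b_j$. When the process stops, $S$ is nonempty, and Lemma~\ref{lem:claw} and~\eqref{eq:profit} give
\begin{equation}\label{eq:filled}
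\sum_{j\text{ filled}}(2\bar w_j-b_j)\le3\alpha .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $p\ge3$ and $\e>0$. There is a polynomial-time algorithm for maximizing a monotone submodular function under a $p$-matchoid constraint that makes $O(1)$ passes, stores $O(k)$ elements, and with probability at least $1-1/n$ returns a feasible set $F$ with
\[
\Big(\frac{p+5}{2}+\sqrt{3p}+\e\Big)f(F)\ge f(\opt).
\]
For linear $f$ and any $p\ge2$, the factor improves to $(p+3)/2+\e$.
\end{theorem}
\begin{proof}
The resource bounds were shown in Section~\ref{sec:alg}. Take $\kappa=(1+\sqrt{3/p})/2$ and $\rho=(1+\sqrt{p/3})/2\ge1$, so that $1/\kappa+1/\rho=2$. For $w\ge\kappa b$ we have
\[
2w-\kappa b\le\rho(2w-b),
\]
because equality holds at $w=\kappa b$ and the right side grows at least as fast in $w$. By~\eqref{eq:drop} and~\eqref{eq:filled}, the initial value of $E$ is at most $3\rho\alpha+O_p(1)$. So Lemma~\ref{lem:reduce} applies with $\eta=3\rho$, and $1+\kappa p+3\rho=(p+5)/2+\sqrt{3p}$. It remains to take $m$ large enough.

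For linear $f$, run the algorithm with $f$ extended additively to copies. Lemma~\ref{lem:merge} still holds, since $F$ never contains two copies of one element. Value atoms on different copies no longer interact. So the term $\val(A)$ disappears from~\eqref{eq:value}, and Lemma~\ref{lem:trim} applies with $\nu=0$. Take $\kappa=1/2$. Each round now decreases $E$ by at most $\bar w_j-b_j/2+O_p(1)$, and~\eqref{eq:filled} gives $\eta=3/2$. The proof of Lemma~\ref{lem:reduce} yields the ratio $\kappa p+\eta+O_p(1/m)$.
\end{proof}

\section{Improved guarantees for small $p$}

When prices are small, the factor three in Lemma~\ref{lem:claw} can be avoided.

\begin{lemma}\label{lem:pair}
Let $x,x'$ be substitutes for distinct vertices of $a\in A$, with $\hat x+\hat x'$ free over $\bUp$. If every price $c$ of either item satisfies $c^2<\min\{\pi(x),\pi(x')\}$, then $\pi(x)+\pi(x')\le w(a)^2$.
\end{lemma}
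\begin{proof}
Let $A'=A-a$, and let $u$ be the top of $x$. Every other vertex $x^j$ has $d(x^j)\le c_j$, so~\eqref{eq:single} gives $d(u)^2\ge\pi(x)$. Thus $d(u)$ exceeds every price.

Suppose $x'$ has a vertex $y$, of price $c$, in the component of $u$. For $i>c$, put $i'=\min\{i,d(u)\}>c$. Then $\spn(U^+_{i'})$ contains $A'_i+u$ but not $y$. Also $u\notin\spn(A'_1)$. So $\nul(\{u,y\}\mid A'_i)$ is zero for $i>c$, and at most one otherwise.

The same holds with $x$ and $x'$ exchanged. Hence $\nul(\{x,x'\}\mid A'_i)$ is at most the number of prices that are at least $i$. Apply Lemma~\ref{lem:insert} as in the proof of Lemma~\ref{lem:claw}.
\end{proof}

\begin{theorem}\label{thm:small}
For every $p\ge2$, Theorem~\ref{thm:main} also holds with each of the factors $(3p+9)/4+\e$ and $0.97p+1.03+\e$.
\end{theorem}
\begin{proof}
We use $\kappa=3/4$ and $\kappa=0.97$ respectively. Consider a labelled position of a frequent profile, and write $b=\alpha+c$. By~\eqref{eq:true},
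\[
\kappa^2(\alpha+c)^2<w^2\le\alpha^2+c\min\{c,\alpha\}.
\]
Since $2\kappa^2>1$, this forces $c<\alpha$. The function $(1+t^2)/(1+t)^2$ decreases on $[0,1]$. So $c<\alpha/2$ when $\kappa=3/4$, and $c<\alpha/30$ when $\kappa=0.97$. In both cases $w\le\alpha+c/4$.

\smallskip\noindent\emph{The first factor.}
Fill positions as in Section~\ref{sec:analysis}. Every substitute has profit at least $\frac9{16}(\alpha+c)^2-c^2\ge\frac9{16}\alpha^2$, and all prices are below $\alpha/2$. By Lemma~\ref{lem:pair}, at most one position is filled. By~\eqref{eq:drop}, the initial value of $E$ is at most
\[
2(\alpha+c/4)-\tfrac34(\alpha+c)+O_p(1)\le\tfrac54\alpha+O_p(1).
\]
Apply Lemma~\ref{lem:reduce} with $\eta=5/4$.

\smallskip\noindent\emph{The second factor.}
Each labelled position has $\omega<w-\kappa b\le0.03\alpha$. By Lemma~\ref{lem:reduce} with $\eta=0.03$, it suffices to show that a frequent profile has only one label. Suppose it has two, with teams $T_1$ and $T_2$. Lower both to weight $y=\lceil0.97\alpha\rceil$. Since $\alpha>\omega$, errors of $O_p(1)$ in the weights are negligible compared with $\alpha$.

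Let $S$ be the current set of centers, and let $Z$ contain one substitute at the first position for each of them. Write $\nu(T\mid Z)$ for the nullity of the value atoms of $T$ over $\bUp+\hat Z$, divided by $\mu(S)$. Suppose $\hat Z+T_2^{\mathrm{lev}}$ is free over $\bUp$. Then Lemmas~\ref{lem:trim} and~\ref{lem:replace} give some center a second substitute, of weight at least $y-\nu(T_2\mid Z)-O_p(1)$. We have
\[
0.97^2+0.25^2-2/900>1\qquad\text{and}\qquad0.72^2+0.72^2-2/900>1 .
\]
So Lemma~\ref{lem:pair} rules out both of the following:
\begin{enumerate}
\item[(i)] $Z$ has weight at least $0.97\alpha-O_p(1)$, and $\nu(T_2\mid Z)\le0.72\alpha$;
\item[(ii)] $Z$ has weight at least $0.72\alpha-O_p(1)$, and $\nu(T_2\mid Z)\le0.25\alpha+1$.
\end{enumerate}

Apply Lemma~\ref{lem:replace} to $T_1$, with $C_a=\emptyset$, to obtain substitutes $Z$. Restrict both teams to the new set of centers. The teams are jointly free over $\bUp$, so Lemma~\ref{lem:N} gives $\nu(T_1\mid Z)+\nu(T_2\mid Z)\le y$. As (i) is impossible, $\nu(T_1\mid Z)\le0.25\alpha+1$. By Lemma~\ref{lem:trim}, after a further restriction the value atoms of $T_1$ are free over $\bUp+\hat Z$ at weight at least $0.72\alpha-O_p(1)$.

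Apply Lemma~\ref{lem:replace} to $T_1$ again, letting $C_a$ be the value atoms of the first substitute of $a$. We obtain second substitutes $Z'$ at the same position. Restrict $Z$ and $T_2$ to the new set $S$, and lower the weights as the lemma prescribes. Both $\hat Z+T_2^{\mathrm{lev}}$ and $\hat Z'+T_2^{\mathrm{lev}}$ are free over $\bUp$, and so are the value atoms of $Z$ and $Z'$ together. Let $N'$ denote the nullity of value atoms over $\bUp$. By Lemma~\ref{lem:N}(1),
\[
N'(T_2+Z)+N'(T_2+Z')\le N'(T_2+Z+Z')+N'(T_2)\le y\,\mu(S).
\]
Hence $\nu(T_2\mid Z)+\nu(T_2\mid Z')\le y$. So $Z$ satisfies (i) or $Z'$ satisfies (ii), a contradiction. The argument used at most $3\le p+1$ rounds.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:N} and~\ref{lem:link}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
Each summand of $N$ has the form $N_g(z)=\max_Y(z(Y)-g(Y))$. Here $z$ is the vector of sizes, and $g$ is $f$ or a multiple of a rank function. This gives the two bounds in (1). For monotonicity, let $z\le z'$ and $t\ge0$ be vectors, and let $Y$ and $Y'$ attain the maxima for $z+t$ and $z'$. By submodularity,
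\begin{align*}
N_g(z'+t)+N_g(z)&\ge(z'+t)(Y\cup Y')-g(Y\cup Y')+z(Y\cap Y')-g(Y\cap Y')\\
&\ge(z+t)(Y)-g(Y)+z'(Y')-g(Y')=N_g(z+t)+N_g(z').
\end{align*}

For (2), the sum telescopes, and
\[
N(S\mid V+D)-N(S\mid V)=N(D\mid V+S)-N(D\mid V)\le\mu(D).
\]

For (3), let $S'$ be what remains of $S$, and consider any set $Y$ of copies. If $Y$ carries an atom of $S'$, then $z_{V+S'}(Y)\le z_{V+S}(Y)-ts_J$. Otherwise $z_{V+S'}(Y)=z_V(Y)$. In both cases $z_{V+S'}(Y)-f(Y)\le N_f(z_V)$.

For (4), order $T$ and apply (3) to each piece $x$. Take for $t$ its serial nullity divided by $s(x)$, rounded up.
\end{proof}

The theorem of Greene and Magnanti~\cite{GM} states the following. If $B$ and $B'$ are bases of a matroid, then for every partition $B_1,\dots,B_t$ of $B$ there is a partition $B'_1,\dots,B'_t$ of $B'$ such that each $(B\setminus B_i)\cup B'_i$ is a basis.

\begin{proof}[Proof of Lemma~\ref{lem:link}]
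We work in one component at a time. For (1) and (2), contract $A_1\setminus R$, restrict to $R\cup Y$, and truncate to rank $|R|$. Now $R$ and $Y$ are complementary bases, and $Y'$ is linked to $R'$ exactly when $(R\setminus R')\cup Y'$ is a basis. The theorem gives (1) for partitions of $R$. Applied to the dual matroid, it gives (1) for partitions of $Y$. For (2), contract $Y'$ and partition $R\setminus R'$ into singletons.

For (3), restrict to $A_1\cup Y$. Adding parallel vertices, extend $A_1$ and $Y$ to disjoint bases $B$ and $F_{L+1}$. For $i=L,\dots,1$, suppose that $A_{i+1}\cup F_{i+1}$ is a basis, and put $W=A_i\setminus A_{i+1}$. Contract $A_{i+1}$, and apply the theorem to the partition of $B\setminus A_{i+1}$ into $W$ and the rest. We obtain $F_i\subseteq F_{i+1}$ such that
\[
A_i\cup F_i\qquad\text{and}\qquad(B\setminus W)\cup(F_{i+1}\setminus F_i)
\]
are both bases. Put $Y^i=Y\cap(F_{i+1}\setminus F_i)$ and $Y^0=Y\cap F_1$. The first basis shows that $Y^0\cup\dots\cup Y^{i-1}$ is independent over $A_i$. The second shows that $(A_1\setminus W)\cup Y^i$ is independent and has at most $|A_1|$ vertices. Augment it from $A_1$ until it has $|A_1|$ vertices, and let $R^i$ be the unused part of $W$.
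\end{proof}

\section{The offline case}\label{app:offline}

Offline, we can exchange the optimal elements themselves. Lemma~\ref{lem:anchor} then extends the bounds of Berman~\cite{Berman} and Ward~\cite{Ward} to all $p$-matchoids.

\begin{theorem}
For fixed $p$ and $\e$, there is a deterministic polynomial-time offline algorithm with ratio $(p+3)/2+\e$ for monotone submodular objectives, and $(p+1)/2+\e$ for linear ones.
\end{theorem}
\begin{proof}
Use a single class, of size $s=\e\max_ef(e)/n$, with $L=\lceil n/\e\rceil$. Apply swaps until none is left. There are at most $nL^2$ of them, and the final solution $A$ is feasible with $f(A)\ge\val(A)$. As in Section~\ref{sec:analysis}, represent $\opt$ by pieces $O_1$ whose value atoms are free over $\overline A$, with $\val(O_1)\ge1-\val(A)-2\e$. For linear $f$, extended additively to copies, the term $\val(A)$ is absent. After rescaling $\e$, it suffices to prove $2w(O_1)\le(p+1)w(A)$.

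List $A$ as $a_1,\dots,a_t$ by nonincreasing weight, and put $Z_i=\{a_1,\dots,a_i\}$. Suppose $O_j$ is independent over $Z_{j-1}$. Consider each component in which $a_j$ has a vertex $u$ spanned by $Z_{j-1}\cup O_j$. Apply Lemma~\ref{lem:anchor} to $u$, the vertices of $O_j$ in the component, and the chain $Z_t-a_j\supseteq\dots\supseteq Z_j-a_j$. Let $T_j$ be the set of owners of the resulting vertices $y^*$, and put $O_{j+1}=O_j\setminus T_j$. In each such component, for all $i\ge j$, the lemma gives
\[
\nul(O_{j+1}\mid Z_i)+\nul(T_j\mid Z_i-a_j)\le\nul(O_j\mid Z_i-a_j)=\nul(O_j\mid Z_i)-1 .
\]
In the other components, the left side is at most $\nul(O_j\mid Z_i)$ by superadditivity. Taking $i=j$ shows that $O_{j+1}$ is independent over $Z_j$. In particular, the pieces of $O_{t+1}$ have weight zero, since otherwise they could be inserted.

Extend the vertices of $T_j$ greedily by those of $A-a_j$, in order, and let $R_j$ be the vertices left out. Give each vertex the weight of its piece. The vertices in $R_j$ belong to pieces after $a_j$, and $\nul(T_j\mid Z_i-a_j)$ of them belong to $Z_i$. Summing the displayed inequality over components and over $j\le i$ gives
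\[
\textstyle\sum_{j\le i}\big(|T_j|+\nul(T_j\mid Z_i-a_j)\big)\le\nul(O_1\mid Z_i)\le pi .
\]
By summation by parts, $\sum_j\big(|T_j|w(a_j)+w(R_j)\big)\le p\,w(A)$.

Since $|T_j|\le p$ and no swap is left, $\sum_{o\in T_j}w(o)^2\le w(a_j)^2+w(a_j)w(R_j)$. Using $w(o)^2\ge2w(o)w(a_j)-w(a_j)^2$, we obtain
\[
2w(T_j)\le w(a_j)+|T_j|w(a_j)+w(R_j).
\]
Summing over $j$ completes the proof.
\end{proof}

\end{document}
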